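\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\too}{\longrightarrow}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{examples}[proposition]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Homotopy retracts of projective and Sasakian manifolds]{On homotopy retracts of projective and Sasakian manifolds}
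\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask what a K\"ahler or Sasakian structure imposes on a homotopy type beyond rational homotopy theory. We prove that every map from a finite complex to a space with finite homotopy groups factors, up to homotopy, through a smooth complex projective variety and through a compact Sasakian manifold. We also prove that a simply connected finite complex is a homotopy retract of a smooth projective variety if and only if it is one rationally. Thus simply connected finite complexes with finite homology, suspensions of connected finite complexes and simply connected compact Lie groups are all homotopy retracts of projective manifolds and of Sasakian manifolds.

Rational Massey products of order at least four are known to vanish on compact Sasakian manifolds. In contrast, for every prime $p$ and every $t\geq 3$, we obtain simply connected projective manifolds and Sasakian manifolds with a non-zero $t$-fold Massey product over $\FF_p$.
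\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the integral homotopy theory of K\"ahler and Sasakian manifolds. Over the rationals there are strong restrictions. A compact K\"ahler manifold is formal, by the theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS, Su}. A compact Sasakian manifold need not be formal, but Biswas, Fern\'andez, Mu\~noz and Tralle \cite{BFMT} proved that its Massey products of order at least four vanish. This answered, in characteristic zero, a question from Chapter 7 of the book of Boyer and Galicki \cite{BG}.

Much less is known about torsion, and the known results point in both directions:
\begin{itemize}
\item The Godeaux--Serre construction \cite{Se} approximates $BG\times\CC P^\infty$ by projective manifolds, for $G$ finite. This construction and its extension to algebraic groups are a standard source of torsion phenomena \cite{AH, To}.
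\item Ekedahl \cite{Ek} found projective manifolds with non-zero triple Massey products modulo $p$.
\item Cirici and Horel \cite{CH} showed that, under hypotheses on Frobenius weights, formality does hold with finite coefficients in a range of degrees.
\item In dimension five, torsion obstructs Sasakian structures. This was discovered by Koll\'ar \cite{Ko}, and it is the basis of Mu\~noz's simply connected $K$-contact non-Sasakian $5$-manifold \cite{Mu}.
\end{itemize}
Formality, and the vanishing of a Massey product or of any other natural higher order operation, pass from a space to its homotopy retracts. So the search for obstructions of this kind leads to the following problems.
\begin{enumerate}
\item Is there any operation with finite coefficients which vanishes on all projective manifolds, or on all compact Sasakian manifolds, but not on all spaces?
\item Which finite complexes are homotopy retracts of such manifolds?
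\item Does the vanishing theorem of \cite{BFMT} have an analogue modulo $p$, at least for simply connected manifolds?
\end{enumerate}
We answer (1) and (3) in the negative. For simply connected complexes and projective manifolds, we reduce (2) to a question in rational homotopy theory.

An operation with finite coefficients is described by a universal example, which is a space with finite homotopy groups. In Theorem \ref{thm:finite} we prove the following:

{\it Let $K$ be a finite complex and let $P$ be a connected space whose homotopy groups are finite. For each $d\geq\max(\dim K,2)$, every map $K\to P$ factors up to homotopy through a smooth projective variety of complex dimension $d$, and through a compact regular Sasakian manifold of dimension $2d+1$.}

For $P=BG$ this is the Godeaux--Serre construction. For $P=K$ it says that every simply connected finite complex with finite reduced homology is a homotopy retract of a projective manifold. This is a case of a local-to-global principle (Theorem \ref{thm:retract}):

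{\it A simply connected finite complex $K$ is a homotopy retract of a smooth projective variety if and only if its rationalization $K\to K_\QQ$ factors through a smooth projective variety. This property depends only on the rational homotopy type of $K$, and it implies that $K$ is a homotopy retract of a compact Sasakian manifold.}

We deduce a partial converse to the formality theorem. If $K$ is formal and $H^*(K,\QQ)$ is a retract of the cohomology algebra of a simply connected projective manifold, then $K$ itself, with all its torsion and $k$-invariants, is a homotopy retract of a projective manifold (Corollary \ref{cor:ring}). This covers suspensions and simply connected compact Lie groups.

Finally, in Section \ref{sec:massey} we treat problem (3) (Theorem \ref{thm:massey}):

{\it For every prime $p$ and every $t\geq3$, there are a simply connected smooth projective variety and a simply connected compact regular Sasakian manifold with a non-zero $t$-fold Massey product over $\FF_p$.}

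The first two results come from one lifting theorem for fibrations with torsion fibers (Theorem \ref{thm:lifting}), which is proved in two steps. In Section \ref{sec:affine} we approximate $K$ by smooth affine varieties. The essential input is Benoist's comparison theorem for Stein compacta \cite{Be}, an analytic counterpart of the affine base change theorem of Gabber and Huber \cite{Ga, Hu}. That cohomology classes on Stein spaces come from algebraic varieties was observed by Benoist \cite{Be2}. In Section \ref{sec:proj} we pass from affine to projective varieties by ramifying at infinity, away from $K$. There we use Kawamata's coverings \cite{Ka}, and an elementary form of the profinite equivalence between infinite root stacks and Kato--Nakayama spaces \cite{CSST}.

Two questions remain open. We do not know whether every simply connected formal finite complex satisfies the rational criterion. Also, the varieties in the first two results are not claimed to be simply connected; we control the fundamental group only in the situation of Section \ref{sec:massey}.

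\section{Torsion fibrations and projective varieties}\label{sec:prelim}

In this section we fix the terminology and collect the tools from obstruction theory and from Lefschetz theory.

All spaces have the homotopy type of CW complexes, and finite complexes are connected. A space has {\em finite type} if it is homotopy equivalent to a complex with finitely many cells in each dimension. Varieties are complex and irreducible, and they carry the classical topology. A map is {\em $d$-connected} if it is bijective on $\pi_j$ for $j<d$ and surjective on $\pi_d$. For a map $T\to S$, the groups $H^*(S,T;A)$ are defined by the mapping cylinder. A map $K\to P$ {\em factors through} $X$ if it is homotopic to a composition $K\to X\to P$. We call $K$ a {\em homotopy retract} of $X$ if the identity of $K$ factors through $X$.

\begin{definition}
A fibration $E\to B$ over a connected space, with fiber $F$, is a {\em torsion fibration} if:
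\begin{enumerate}
\item $F$ is connected, and $\pi_1(F)$ acts trivially on $\pi_j(F)$ for all $j\geq1$, and
\item each local system $\pi_j(F)$ on $B$ is a union of local systems of finite abelian groups.
\end{enumerate}
\end{definition}

\begin{examples}\label{ex:torsion}
\mbox{}
\begin{enumerate}
\item If $P$ is connected and has finite homotopy groups, then $P\to B\pi_1(P)$, made into a fibration, is a torsion fibration. Its fiber is the universal cover of $P$.
\item If $K$ is simply connected, then the rationalization $K\to K_\QQ$, made into a fibration, is a torsion fibration. The groups $\pi_j(F)$ are torsion, by the homotopy exact sequence. The group $\pi_1(F)$ acts on them through $\pi_1(K)=0$, and the local systems are constant.
\item A pull-back of a torsion fibration is a torsion fibration.
\end{enumerate}
\end{examples}

We denote the Moore--Postnikov tower of a torsion fibration by
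$$
E\too\cdots\too E_r\too E_{r-1}\too\cdots\too E_0=B .
$$
The fiber of $E_r\to E_{r-1}$ is $K(\pi_r(F),r)$, and $E\to E_r$ is $(r+1)$-connected.

\begin{lemma}\label{lem:obstruction}
Let $E\to B$ be a torsion fibration. Let $\{T_i\to S_i\}$ be a cofiltered system of maps between spaces of finite type, with compatible maps $S_i\to B$ and compatible lifts $T_i\to E_r$ of the maps $T_i\to B$. Assume that
$$
\varinjlim_i H^j(S_i,T_i;A)=0
$$
for all $j$ and all local systems $A$ of finite abelian groups on $B$. Then, for some $i$, the map $S_i\to B$ has a lift to $E_r$ whose restriction to $T_i$ is homotopic over $B$ to the given one.
\end{lemma}

\begin{proof}
Suppose that for some $i$ we have such a lift to $E_{l-1}$, where $1\leq l\leq r$. The obstruction to lifting it to $E_l$, relative to $T_i$, is a class in $H^{l+1}(S_i,T_i;\pi_l(F))$, and it is natural in the pair. As the pair has finite type, this class comes from a finite local subsystem of $\pi_l(F)$. So it vanishes further along the system, and we conclude by induction on $l$.
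\end{proof}

We use the Lefschetz theorem in its quasi-projective form.

\begin{theorem}[{\cite[Part II, \S1.2]{GM}}]\label{thm:lefschetz}
Let $Y\subset\PP^N$ be a smooth quasi-projective variety, and let $X\subset Y$ be a general linear section of dimension $d\geq1$. Then the inclusion of $X$ in $Y$ is $d$-connected.
\end{theorem}

In particular, every map to $Y$ from a complex of dimension at most $d$ is homotopic to a map to $X$. The next lemma is the Godeaux--Serre construction \cite{Se}.

\begin{lemma}\label{lem:serre}
Let a finite group $\Gamma$ act on a smooth projective scheme $Z$, with $Z/\Gamma$ connected, and put $\cZ=Z\times_\Gamma E\Gamma$. Let $g\colon K\to\cZ$ be a map from a finite complex, and let $d\geq\max(\dim K,2)$. Then there are a smooth projective variety $X$ of dimension $d$ and a map $\varphi\colon X\to\cZ$ such that:
\begin{enumerate}
\item $g$ is homotopic to a composition $K\to X\stackrel{\varphi}{\to}\cZ$,
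\item $\varphi$ is an isomorphism on fundamental groups, and
\item the composition $X\to\cZ\to Z/\Gamma$ is a morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the sum of $N>d$ copies of the regular representation of $\Gamma$. The eigenspaces of the non-trivial elements of $\Gamma$ have codimension at least $N$ in $W$. Let $\widetilde S\subset W\setminus\{0\}$ be their complement, and let $S$ be its image in $\PP(W)$. Then $\Gamma$ acts freely on $S$, the space $S$ is simply connected, and $\widetilde S$ is $(2N-2)$-connected.

The variety $Y=(Z\times S)/\Gamma$ is smooth. An equivariant map $S\to E\Gamma$ gives a map $Y\to\cZ$ with homotopy fiber $S$, which is therefore an isomorphism on $\pi_1$. The composition $(Z\times\widetilde S)/\Gamma\to Y\to\cZ$ has homotopy fiber $\widetilde S$, so $g$ lifts to $Y$ up to homotopy.

The complement of $Y$ in the projective variety $(Z\times\PP(W))/\Gamma$ has codimension at least $N>d$. Hence a general linear section $X$ of dimension $d$ of the latter lies in $Y$. It is smooth and projective, and Theorem \ref{thm:lefschetz} gives (1) and (2). Property (3) holds by construction.
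\end{proof}

Recall that the circle bundle of an ample line bundle over a smooth projective variety is a compact regular Sasakian manifold \cite{BG}.

\begin{lemma}\label{lem:sasaki}
Let $g\colon K\to X$ be a map from a finite complex to a smooth projective variety, and let $d\geq\max(\dim K,2)$. Then $g$ factors through a compact regular Sasakian manifold $M$ of dimension $2d+1$. If $X$ is simply connected, so is $M$.
\end{lemma}

\begin{proof}
Let $H\in H^2(X,\ZZ)$ be a very ample class, and let $h$ be the hyperplane class of $\PP^N$, with $N\geq d$. Choose $c\colon K\to\PP^N$ with $c^*h=-g^*H$. Let $X'$ be a general linear section of dimension $d$ of $X\times\PP^N$, embedded by $H+h$. By Theorem \ref{thm:lefschetz}, the map $(g,c)$ is homotopic to a map $K\to X'$. The class $H+h$ vanishes on $K$, so this map lifts to the circle bundle $M\to X'$ with Euler class $H+h$. The composition $K\to M\to X$ is homotopic to $g$.

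If $X$ is simply connected, then so is $X'$. Moreover $\pi_2(X')$ maps onto $\pi_2(X\times\PP^N)$, so $H+h$ takes the value $1$ on some sphere in $X'$. Hence $\pi_1(M)=0$.
\end{proof}

Lastly, formal spaces have enough self-maps to clear denominators.

\begin{theorem}[\cite{Su, BMSS, Ma}]\label{thm:selfmaps}
Let $Y$ be a simply connected formal finite complex, and let $g\colon K\to Y_\QQ$ be a map from a finite complex. Then there is a self-homotopy equivalence $\lambda$ of $Y_\QQ$ such that $\lambda\circ g$ lifts to $Y$ up to homotopy.
\end{theorem}

\section{Affine varieties approximating a finite complex}\label{sec:affine}

In this section we solve the lifting problem with a smooth affine variety.

A compact subset $K$ of a complex manifold is a {\em Stein compact} if it has a basis of Stein neighbourhoods. We write $\cO(K)$ for the ring of germs of holomorphic functions along $K$. We need the following case of Benoist's comparison theorem.

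\begin{theorem}[\cite{Be}]\label{thm:benoist}
For a Stein compact $K$, a finite abelian group $A$ and every $j\geq0$, the natural map
$$
H^j_{\et}(\Spec\cO(K),A)\too H^j(K,A)
$$
is an isomorphism.
\end{theorem}

Here the right hand side is sheaf cohomology. We only apply the theorem to polyhedra, for which this is singular cohomology. We also use Jouanolou's device \cite{Jo}: every smooth quasi-projective variety $B$ has a bundle $B'\to B$, with affine spaces as fibers, whose total space is a smooth affine variety. The projection is a homotopy equivalence.

\begin{lemma}\label{lem:system}
Let $K\subset\RR^N$ be a connected finite simplicial complex, and let $B$ be a smooth projective variety. Every map $K\to B$ is homotopic to a map $b$ with the following property. There is a cofiltered system of smooth affine varieties $U_i$, with compatible morphisms $U_i\to B$ and compatible maps $K\to U_i$ lifting $b$, such that
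$$
\varinjlim_i H^j(U_i,K;A)=0
$$
for all $j$ and all local systems $A$ of finite abelian groups on $B$.
\end{lemma}

\begin{proof}
Lift the given map to a Jouanolou bundle $B'\subset\CC^M$. By the Docquier--Grauert theorem \cite{DG}, some neighbourhood of $B'$ in $\CC^M$ retracts holomorphically onto $B'$. Approximate the lift uniformly by a polynomial map, and compose with this retraction. We get a holomorphic map $b'$ to $B'$, defined near $K$ in $\CC^N$, whose restriction to $K$ is homotopic to the lift. Let $b\colon K\to B$ be its projection. The map $b'$ gives a homomorphism from the coordinate ring $\CC[B']$ to $\cO(K)$.

Compact subsets of $\RR^N$ are polynomially convex in $\CC^N$, so $K$ is a Stein compact. It is semianalytic, so $\cO(K)$ is Noetherian by Frisch's theorem \cite{Fr}. The maximal ideals of $\cO(K)$ correspond to the points of $K$, and the completions at them are rings of formal power series. Thus $\cO(K)$ is regular. By Popescu's theorem \cite{Po},
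$$
\cO(K)=\varinjlim_i R_i
$$
is a filtered colimit of smooth $\CC$-algebras of finite type. Since $K$ is connected, $\cO(K)$ has no non-trivial idempotents, and we may assume that each $U_i=\Spec R_i$ is connected. Since $\CC[B']$ is finitely presented, we may assume that the $R_i$ are compatibly $\CC[B']$-algebras. The homomorphisms $R_i\to\cO(K)$ define germs of holomorphic maps along $K$. So they define compatible continuous maps $K\to U_i$ lifting $b$.

By the Riemann existence theorem, we can regard $A$ as a locally constant \'etale sheaf. Artin's comparison theorem and the continuity of \'etale cohomology give
$$
\varinjlim_i H^j(U_i,A)=\varinjlim_i H^j_{\et}(U_i,A)=H^j_{\et}(\Spec\cO(K),A).
$$
The natural map from this group to $H^j(K,A)$ is the one induced by the maps $K\to U_i$. We claim that it is an isomorphism. For constant $A$ this is Theorem \ref{thm:benoist}. In general, choose a finite \'etale Galois cover of $B'$ which trivializes $A$. Its pull-back $\widetilde K\to K$ is again a Stein compact, and its base change to $\cO(K)$ is $\Spec\cO(\widetilde K)$. The claim follows from Theorem \ref{thm:benoist} for $\widetilde K$, by comparing the Hochschild--Serre spectral sequences of the two covers.

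The lemma now follows from the long exact sequences of the pairs $(U_i,K)$.
\end{proof}

\begin{proposition}\label{prop:affine}
Let $E\to B$ be a torsion fibration over a smooth projective variety, let $g\colon K\to E_r$ be a map from a finite complex, and let $r\geq0$ be arbitrary. Then there are a smooth affine variety $U$, a morphism $U\to B$ and a lift $f\colon U\to E_r$ of this morphism, such that $g$ is homotopic to a composition $K\to U\stackrel{f}{\to}E_r$.
\end{proposition}

\begin{proof}
We may assume that $K$ is a simplicial complex in some $\RR^N$. By the homotopy lifting property, we may also assume that $g$ covers the map $b$ of Lemma \ref{lem:system}. Smooth affine varieties have finite type, so Lemma \ref{lem:obstruction} applies with $T_i=K$ and $S_i=U_i$.
\end{proof}

\section{From affine varieties to projective varieties}\label{sec:proj}

A map defined on an affine variety does not extend to a compactification in general. We show that a map with values in a torsion fibration does extend after ramifying along the boundary, and that the ramification can be kept away from a given compact set.

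\begin{proposition}\label{prop:proj}
Let $E\to B$ be a torsion fibration over a smooth projective variety. Let $U$ be a smooth affine variety, with a morphism $U\to B$ and a lift $f\colon U\to E_r$. Let $\iota\colon K\to U$ be a map from a finite complex, and let $d\geq\max(\dim K,2)$. Then there are a smooth projective variety $X$ of dimension $d$, a morphism $X\to B$ and a lift $X\to E_r$, such that $f\circ\iota$ is homotopic to a composition $K\to X\to E_r$.

If $U$ is simply connected, then $X$ can be taken with finite fundamental group.
\end{proposition}

\begin{proof}
Multiplying $U$ by an affine space, we may assume that $n=\dim U\geq2$.

\smallskip
{\em Step 1: a boundary divisor which misses $K$.}
Embed $U$ as a closed subvariety of an affine space, take the projective closure, and apply Hironaka's theorem with centres outside $U$. We obtain a smooth projective variety $\overline U\supset U$ such that $U\to B$ extends to a morphism $\overline U\to B$, and such that $D=\overline U\setminus U=D_1\cup\dots\cup D_q$ is a simple normal crossing divisor. A large multiple of the pull-back of the hyperplane at infinity, minus a suitable exceptional divisor, is an effective ample divisor $H$ supported on $D$. Replacing $H$ by a multiple, we may assume that
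$$
H_0=H,\qquad H_i=H+D_i\quad(1\leq i\leq q)
$$
are all very ample.

We view $H^0(\overline U,\cO(H_i))$ as a space of regular functions on $U$. It contains the constant $1$, and the functions close to $1$ have no zeros on the compact set $\iota(K)$. For each $i=0,\dots,q$, choose $n+1$ general such functions. Call all the chosen functions $f_1,\dots,f_s$. If $f_l$ belongs to $H_i$, then its divisor is $G_l-H_i$, where $G_l$ is a general member of $|H_i|$. By Bertini's theorem,
$$
D^\circ=D\cup G_1\cup\dots\cup G_s
$$
is a simple normal crossing divisor. Put $U^\circ=\overline U\setminus D^\circ$. Then $\iota(K)\subset U^\circ$.

Let $x\in\overline U$, and let $V$ be a small polydisc centred at $x$ in which $D^\circ=\{z_1\cdots z_k=0\}$. On $V$ we have $f_l=u_l\,z^{v_l}$, where $u_l$ is a unit and $v_l\in\ZZ^k$. We claim that
\begin{equation}\label{eq:span}
v_1,\dots,v_s\ \text{ generate }\ \ZZ^k .
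\end{equation}
Indeed, at most $n$ of the divisors $G_l$ pass through $x$. So for each $i$ some $f_l$ has divisor $-H_i$ near $x$. Hence the group generated by the local divisors of the $f_l$ contains all $H_i$. It then contains the differences $D_i=H_i-H_0$, and therefore all $G_l$. This proves \eqref{eq:span}.

\smallskip
{\em Step 2: the coverings.}
For $m\geq1$ let $\Gamma_m=\mu_m^s$, and let
$$
Z_m^\circ=\{(y,t)\in U^\circ\times(\CC^*)^s\mid t_l^m=f_l(y)\ \text{for all } l\}.
$$
This is a principal $\Gamma_m$-bundle over $U^\circ$. Let $Z_m$ be the normalization of $\overline U$ in $Z_m^\circ$. It is projective, $\Gamma_m$ acts on it, and $Z_m/\Gamma_m=\overline U$.

By \eqref{eq:span}, the local monodromy $\ZZ^k=\pi_1(V\setminus D^\circ)\to\Gamma_m$ has kernel $m\ZZ^k$. So the preimage of $V$ in $Z_m$ is a disjoint union of polydiscs with coordinates
$$
z_1^{1/m},\dots,z_k^{1/m},z_{k+1},\dots,z_n .
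$$
These are permuted transitively by $\Gamma_m$, with stabilizer $\mu_m^k$. In particular $Z_m$ is smooth.

Using a functorial model for $E\Gamma$, set
$$
\cZ_m=Z_m\times_{\Gamma_m}E\Gamma_m,\qquad \cU_m=Z_m^\circ\times_{\Gamma_m}E\Gamma_m\subset\cZ_m .
$$
These spaces have finite type, and $\cU_m\to U^\circ$ is a homotopy equivalence. The maps $t\mapsto t^{m'}$ induce maps $(\cZ_{mm'},\cU_{mm'})\to(\cZ_m,\cU_m)$ over $\overline U$. So we have a cofiltered system, indexed by the positive integers ordered by divisibility.

\smallskip
{\em Step 3: the cohomology at infinity dies.}
We claim that, for every local system $A$ of finite abelian groups on $B$,
\begin{equation}\label{eq:dies}
\varinjlim_m H^j(\cZ_m,\cU_m;A)=0\qquad\text{for all } j .
\end{equation}
The Leray spectral sequence of the pair over $\overline U$ has the form
$$
E_2^{a,b}=H^a(\overline U,\mathcal{H}^b_m)\Longrightarrow H^{a+b}(\cZ_m,\cU_m;A).
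$$
By Step 2, the part of $\cZ_m$ over $V$ is homotopy equivalent to $B(\ZZ/m)^k$. The part of $\cU_m$ over $V$ is homotopy equivalent to $B\ZZ^k$, and the inclusion corresponds to reduction modulo $m$. So the stalk of $\mathcal{H}^b_m$ at $x$ is
$$
H^b\big(B(\ZZ/m)^k,B\ZZ^k;A_x\big),
$$
with constant coefficients. For a finite abelian group $A_x$, the map
$$
\varinjlim_m H^*((\ZZ/m)^k,A_x)\too H^*(\ZZ^k,A_x)
$$
is an isomorphism. For $k=1$ this is immediate from the cohomology of cyclic groups, and the general case follows by d\'evissage to $A_x=\FF_p$ and the K\"unneth formula. Hence $\varinjlim_m\mathcal{H}^b_m=0$. Sheaf cohomology on the compact space $\overline U$ commutes with filtered colimits, so \eqref{eq:dies} follows.

\smallskip
{\em Step 4: construction of $X$.}
The maps $\cU_m\to U^\circ\stackrel{f}{\to}E_r$ are compatible lifts of the maps $\cU_m\to B$. By \eqref{eq:dies} and Lemma \ref{lem:obstruction}, for some $m$ there is a lift $F\colon\cZ_m\to E_r$ of $\cZ_m\to\overline U\to B$ which agrees with $f$ on $\cU_m$ up to homotopy. Regard $\iota$ as a map $K\to U^\circ\simeq\cU_m\subset\cZ_m$, and apply Lemma \ref{lem:serre} to it. We obtain a smooth projective variety $X$ of dimension $d$ and maps $K\to X\stackrel{\varphi}{\to}\cZ_m$. The map $F\circ\varphi$ lifts the morphism $X\to\overline U\to B$, and its composition with $K\to X$ is homotopic to $f\circ\iota$.

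\smallskip
{\em Step 5: the fundamental group.}
Suppose that $U$ is simply connected. We use the following theorem of Nori \cite[Proposition 3.27]{No}. Let $C$ and $C'$ be curves meeting transversally on a smooth projective surface $S$. Assume that $C$ is nodal, and that the self-intersection of each irreducible component of $C$ exceeds twice the number of nodes of that component. Then the kernel of $\pi_1(S\setminus(C\cup C'))\to\pi_1(S\setminus C')$ is abelian.

Apply this to a general surface section $S$ of $\overline U$, with $C=S\cap\bigcup_l G_l$ and $C'=S\cap D$. The components of $C$ are smooth and ample, so the hypothesis holds. By Theorem \ref{thm:lefschetz} for $U$ and $U^\circ$, the group $\pi_1(U^\circ)$ is abelian. As $\pi_1(U)=0$, it is generated by meridians of $G_1,\dots,G_s$.

Since $Z_m\setminus Z_m^\circ$ is a divisor, $\pi_1(U^\circ)=\pi_1(\cU_m)$ maps onto $\pi_1(\cZ_m)$. By Step 2, the $m$-th power of each meridian maps to the identity. Therefore $\pi_1(X)\cong\pi_1(\cZ_m)$ is finite.
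\end{proof}

\section{Homotopy retracts of projective and Sasakian manifolds}\label{sec:retracts}

We now combine the two previous sections.

\begin{theorem}\label{thm:lifting}
Let $E\to B$ be a torsion fibration over a smooth projective variety, and let $g\colon K\to E$ be a map from a finite complex. For each $d\geq\max(\dim K,2)$ there are a smooth projective variety $X$ of dimension $d$, a morphism $X\to B$ and a lift $X\to E$ of this morphism, such that $g$ is homotopic to a composition $K\to X\to E$.
\end{theorem}

\begin{proof}
Take $r=2d$. By Propositions \ref{prop:affine} and \ref{prop:proj}, the composition $K\to E\to E_r$ factors as $K\to X\to E_r$, where $X\to E_r$ lifts a morphism $X\to B$. The map $E\to E_r$ is $(2d+1)$-connected and $X$ has real dimension $2d$, so $X\to E_r$ lifts to $E$. The composition $K\to X\to E$ and the map $g$ become homotopic in $E_r$. As $\dim K\leq 2d$, they are homotopic in $E$.
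\end{proof}

\begin{theorem}\label{thm:finite}
Let $K$ be a finite complex, let $P$ be a connected space whose homotopy groups are finite, and let $d\geq\max(\dim K,2)$. Then every map $K\to P$ factors through a smooth projective variety of dimension $d$, and through a compact regular Sasakian manifold of dimension $2d+1$.
\end{theorem}

\begin{proof}
Put $G=\pi_1(P)$. Lemma \ref{lem:serre}, with $Z$ a point, factors the composition $K\to P\to BG$ through a smooth projective variety $B$. Let $E\to B$ be the pull-back of the fibration $P\to BG$. It is a torsion fibration by Examples \ref{ex:torsion}, and the given map factors as $K\to E\to P$. Now apply Theorem \ref{thm:lifting}, and then Lemma \ref{lem:sasaki}.
\end{proof}

\begin{theorem}\label{thm:retract}
For a simply connected finite complex $K$, the following are equivalent:
\begin{enumerate}
\item $K$ is a homotopy retract of a smooth projective variety.
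\item The rationalization $K\to K_\QQ$ factors through a smooth projective variety.
\item Some simply connected finite complex with the rational homotopy type of $K$ is a homotopy retract of a smooth projective variety.
\end{enumerate}
If they hold, then $K$ is formal. Moreover, for every $d\geq\max(\dim K,2)$, it is a homotopy retract of a smooth projective variety of dimension $d$, and of a compact regular Sasakian manifold of dimension $2d+1$.
\end{theorem}

\begin{proof}
Assume (2), and let $K\stackrel{i}{\to}B\stackrel{\rho}{\to}K_\QQ$ be a factorization. Let $E\to B$ be the pull-back by $\rho$ of the fibration $K\to K_\QQ$. It is a torsion fibration by Examples \ref{ex:torsion}. The map $i$, together with a homotopy from $\rho\circ i$ to the rationalization, defines a map $K\to E$ whose composition with the projection $E\to K$ is homotopic to the identity. By Theorem \ref{thm:lifting} and Lemma \ref{lem:sasaki}, the map $K\to E$ factors through manifolds of the stated types and dimensions. This proves (1) and the last assertion.

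Clearly (1) implies (3). Assume (3), and let $K'$ be a simply connected finite complex with $K'_\QQ\simeq K_\QQ$ which is a homotopy retract of a smooth projective variety $X$. We first check that $K'$ is formal. The retraction gives a morphism from the minimal model of $K'$ to the algebra of rational polynomial forms on $X$. Since $X$ is formal over $\QQ$ \cite{DGMS, Su}, there is a morphism from this minimal model to $(H^*(X,\QQ),0)$ with the same effect on cohomology. Its composition with $H^*(X,\QQ)\to H^*(K',\QQ)$ is a quasi-isomorphism. So $K'$ is formal, and hence so is $K$.

By Theorem \ref{thm:selfmaps}, there is a rational equivalence $K\to K'$. The composition $K\to K'\to X\to K'\to K'_\QQ$ is then a rationalization of $K$, which gives (2).
\end{proof}

\begin{corollary}\label{cor:ring}
Let $K$ be a simply connected formal finite complex. Suppose that the graded algebra $H^*(K,\QQ)$ is a retract of $H^*(B,\QQ)$ for some simply connected smooth projective variety $B$. Then $K$ is a homotopy retract of a smooth projective variety, and of a compact regular Sasakian manifold.
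\end{corollary}

\begin{proof}
Both spaces are formal, so the two homomorphisms of algebras are induced by maps $i\colon K\to B_\QQ$ and $\rho\colon B_\QQ\to K_\QQ$. The composition $\rho\circ i$ is an isomorphism on rational cohomology, so it is a rationalization of $K$. By Theorem \ref{thm:selfmaps}, there is a self-equivalence $\lambda$ of $B_\QQ$ such that $\lambda\circ i$ lifts to $B$. Then
$$
\rho\circ i\simeq(\rho\circ\lambda^{-1})\circ(\lambda\circ i)
$$
factors through $B$, and Theorem \ref{thm:retract} applies.
\end{proof}

\begin{examples}\label{ex:retracts}
The following simply connected finite complexes $K$ are homotopy retracts of smooth projective varieties and of compact Sasakian manifolds.
\begin{enumerate}
\item Those with the rational homotopy type of a simply connected smooth projective variety. Taking the variety to be a point, we get all those with finite reduced homology.

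\item Those with the rational homotopy type of a wedge of spheres. These include the suspension of any connected finite complex, and the complex $S^k\cup_\alpha e^{l+1}$ for any element $\alpha\in\pi_l(S^k)$ of finite order, $l>k\geq 2$.

To see this, suppose that the wedge has $a$ spheres of dimension $2$, and further spheres of dimensions $k_1,\dots,k_b\geq3$. Let $S\subset\PP^3$ be a smooth surface of large degree. Its intersection form has large positive and negative indices, so there are independent classes $x_1,\dots,x_a\in H^2(S,\QQ)$ with all products zero. Let $V_j$ be a product of $k_j-2$ elliptic curves, and let $v_j\in H^{k_j-2}(V_j,\QQ)$ be a product of non-zero classes of degree one, one from each factor. Embed the $V_j$ disjointly in $\{\mathrm{pt}\}\times\PP^N\subset S\times\PP^N$, with $N$ large, so that the hyperplane class $h$ restricts to product polarizations. Then $v_j^2=0$ and $h\,v_j=0$. By the hard Lefschetz theorem, $v_j\notin h\cdot H^*(V_j,\QQ)$.

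Let $B$ be the blow-up of $S\times\PP^N$ along the $V_j$. It is simply connected. If $e_j$ are the exceptional classes, then in degrees at most $\max_j k_j$ we have
$$
H^*(B,\QQ)=H^*(S\times\PP^N,\QQ)\oplus\bigoplus_{j}\bigoplus_{t\geq1}e_j^t\,H^*(V_j,\QQ).
$$
All products among the classes $x_i$ and $y_j=e_jv_j$ vanish, so they span, together with $1$, a copy of $H^*(K,\QQ)$. The component of a decomposable class in $e_jH^*(V_j,\QQ)$ lies in $e_j\,h\,H^*(V_j,\QQ)$. Hence the $x_i$ and $y_j$ are independent modulo decomposable classes. A graded linear projection onto this copy which kills the decomposable classes is a retraction of algebras, and Corollary \ref{cor:ring} applies.

\item Those with the rational homotopy type of a product of spheres, since a product of retracts is a retract of the product. These include all simply connected compact Lie groups and all simply connected finite $H$-spaces.
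\end{enumerate}
\end{examples}

\section{Simply connected Sasakian manifolds with non-zero torsion Massey products}\label{sec:massey}

When the finite complex is itself a simply connected smooth variety, Section \ref{sec:affine} is not needed and the fundamental group can be controlled.

\begin{theorem}\label{thm:sc}
Let $U$ be a simply connected smooth quasi-projective variety, and let $P$ be a simply connected space whose homotopy groups are finite. Then every map $U\to P$ factors through a simply connected smooth projective variety, and through a simply connected compact regular Sasakian manifold.
\end{theorem}

\begin{proof}
By Jouanolou's device we may assume that $U$ is affine. Let $\iota\colon K\to U$ be a homotopy equivalence from a finite complex, and let $d=\max(\dim K,2)$. Apply Proposition \ref{prop:proj} with $B$ a point, $E=P$ and $r=2d$. As in the proof of Theorem \ref{thm:lifting}, we obtain a factorization $K\to X\to P$, where now $\pi_1(X)$ is finite. The universal cover of $X$ is a smooth projective variety, and $K$ lifts to it because $K$ is simply connected. The Sasakian manifold is given by Lemma \ref{lem:sasaki}.
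\end{proof}

We recall the definition of Massey products in the algebra $C^*(Y,\FF_p)$ of normalized singular cochains. A {\em defining system} for classes $\alpha_1,\dots,\alpha_t$ consists of cochains $a_{i,j}$, for $1\leq i\leq j\leq t$ and $(i,j)\neq(1,t)$, such that $a_{i,i}$ is a cocycle representing $\alpha_i$ and
\begin{equation}\label{eq:defining}
\delta a_{i,j}=\sum_{k=i}^{j-1}\overline{a_{i,k}}\cup a_{k+1,j},\qquad\text{where } \overline a=(-1)^{|a|+1}a .
\end{equation}
The Massey product $\langle\alpha_1,\dots,\alpha_t\rangle$ is the set of classes of the cocycles $\sum_k\overline{a_{1,k}}\cup a_{k+1,t}$, as the defining system varies. It is {\em non-zero} if it is non-empty and does not contain $0$. For every map $g$ we have
\begin{equation}\label{eq:natural}
g^*\langle\alpha_1,\dots,\alpha_t\rangle\subset\langle g^*\alpha_1,\dots,g^*\alpha_t\rangle .
\end{equation}

\begin{theorem}\label{thm:massey}
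For every prime $p$ and every $t\geq3$, there are a simply connected smooth projective variety and a simply connected compact regular Sasakian manifold with a non-zero $t$-fold Massey product over $\FF_p$.
\end{theorem}

\begin{proof}
Grbi\'c and Linton \cite{GL} construct, for every $t\geq3$ and every coefficient field, moment-angle complexes with a non-zero $t$-fold Massey product. Such a complex is $2$-connected, and it is a deformation retract of the complement $U$ of a union of coordinate subspaces in a complex affine space \cite{BP}. So we have a simply connected smooth quasi-projective variety $U$, and classes $\alpha_1,\dots,\alpha_t\in H^*(U,\FF_p)$ of degrees at least $3$, whose Massey product is non-zero. Fix a defining system for them.

Let $P$ be the simplicial set whose $n$-simplices are the families $(a_{i,j})$ of normalized simplicial cochains on $\Delta^n$, of the same degrees as in our defining system, which satisfy \eqref{eq:defining}. Introduce the cochains one at a time, in order of increasing $j-i$. Each step is a pull-back of the Kan fibration
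$$
\delta\colon C^l(\Delta^\bullet,\FF_p)\too Z^{l+1}(\Delta^\bullet,\FF_p),\qquad l=|a_{i,j}|\geq3,
$$
whose fiber is $K(\FF_p,l)$. So $P$ is simply connected and has finite homotopy groups. It carries a tautological defining system, for classes $\beta_1,\dots,\beta_t\in H^*(P,\FF_p)$. The defining system on $U$ is a simplicial map from the singular complex of $U$ to $P$. Hence we get a map $U\to P$ under which $\beta_i$ pulls back to $\alpha_i$.

By Theorem \ref{thm:sc}, this map factors as $U\stackrel{g}{\to}Y\stackrel{\varphi}{\to}P$, where $Y$ is a simply connected manifold of either of the two required types. The Massey product $\langle\varphi^*\beta_1,\dots,\varphi^*\beta_t\rangle$ is non-empty, by \eqref{eq:natural} for $\varphi$. If it contained $0$, then so would $\langle\alpha_1,\dots,\alpha_t\rangle$, by \eqref{eq:natural} for $g$. Therefore it is non-zero.
\end{proof}

\begin{remark}
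The Massey product on $U$ is carried over to a projective manifold only because the coefficients are finite. With rational coefficients, \eqref{eq:dies} fails whenever $H^*(\overline U,U^\circ;\QQ)\neq0$, since $\cZ_m\to\overline U$ is an isomorphism on rational cohomology. This agrees with the vanishing theorems of \cite{DGMS} and \cite{BFMT}.
\end{remark}

\end{document}
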